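\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Factorization and extremality of $C^*$-extreme maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L07, 46L30; Secondary 47L30, 46L10}
\keywords{completely positive map, $C^*$-extreme point, extreme point, factorization, intertwiner}

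\begin{abstract}
Let $\cA$ be a unital $C^*$-algebra and $\cH$ a Hilbert space. Farenick and Morenz proved that a $C^*$-extreme unital completely positive map from $\cA$ into $\cB(\cH)$ is an extreme point when $\cH$ is finite dimensional. We show that this holds for every separable $\cH$ and every $\cA$. We also construct a $C^*$-extreme map on a nonseparable Hilbert space which is not extreme. This settles a question recorded by Bhat and Kumar and by Anand and Sumesh.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA$ be a unital $C^*$-algebra, let $\cH$ be a complex Hilbert space, and let $S_{\cH}(\cA)$ be the set of unital completely positive (UCP) maps from $\cA$ into $\cB(\cH)$. This set is convex, and its extreme points were characterized by Arveson \cite{arv}. It is also closed under convex combinations with operator coefficients. Following Loebl and Paulsen \cite{lp}, Farenick and Morenz \cite{fm} introduced the corresponding $C^*$-extreme points. A basic problem is whether they deserve their name.

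A $C^*$-extreme map is extreme when $\dim\cH<\infty$ \cite{fm}. For separable $\cH$, the same conclusion is known when $\cA$ is commutative with countable spectrum \cite{bbk}, when the Stinespring representation is multiplicity free, and for direct sums of pure maps \cite{bk}. Recently, Giannakis, Montgomery and Russell \cite{gmr} proved the analogous statement for maps and coefficients in a finite von Neumann algebra. On the other hand, Bhat and Kumar \cite{bk} attached to each $C^*$-extreme map an operator algebra with the factorization property, and reduced the description of normal $C^*$-extreme maps on type I factors to the reflexivity of this algebra. That reflexivity was proved by Jia and Ji \cite{jj}. The general question has remained open.

\begin{question}[{\cite[end of Section 2]{bk}, \cite[Section 2]{as}}]\label{q}
Let $\cH$ be infinite dimensional. Is every $C^*$-extreme point of $S_{\cH}(\cA)$ an extreme point?
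\end{question}

The question is asked for separable $\cH$ in \cite{bk} and for arbitrary $\cH$ in \cite{as}. We answer both forms. The answer is yes for every $\cA$ when $\cH$ is separable (Theorem \ref{main}), and no in general (Theorem \ref{counter}).

One step of the proof comes from Jia and Ji \cite[Section 2]{jj}. They observe that factorization supplies a nonzero intertwiner for every change of the inner product, and then find a change for which no intertwiner can exist, because two point spectra are disjoint. We use their device directly in Lemma \ref{center}. In the properly infinite case, the perturbation with no intertwiners is a maximal dilation instead, constructed as in \cite{dm,arv2}. The perturbations we need are only limits of those which can be factored, so most of the work is to show that intertwiners survive in the limit. For this we use a category argument in the spirit of Effros \cite{eff}.

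We now fix notation. For a map $\psi$ and an operator $Z$, we write $Z^*\psi Z$ for $a\mapsto Z^*\psi(a)Z$. The relation $\psi\le\chi$ means that $\chi-\psi$ is completely positive (CP), and $\chi^{(k)}$ is the direct sum of $k\le\infty$ copies of $\chi$. A CP map $\psi$ satisfies $\|\psi\|=\|\psi(1)\|$ and
\begin{equation}\label{cs}
\|\psi(a)\xi\|^2\le\|a\|^2\|\psi(1)\|\langle\psi(1)\xi,\xi\rangle .
\end{equation}
For CP maps $\varphi$ and $\chi$ put
\[
\Hom(\varphi,\chi)=\{W:\chi(a)W=W\varphi(a)\text{ for all }a\in\cA\}.
\]
Adjoints and polar parts of intertwiners are again intertwiners. If $W\in\Hom(\varphi,\chi)$ is a contraction, then $W^*\chi W\le\varphi$ and $W\varphi W^*\le\chi$.

Let $\omega=\operatorname{Tr}(\rho\,\cdot)$ be a normal state on $\cB(\cH)$. For an operator $X$ defined on $\cH$, put $\|X\|_\omega=\omega(X^*X)^{1/2}$. If $X\in\cB(\cH)$ is a contraction, then $\|X-I\|_\omega^2$ and $\|X^*-I\|_\omega^2$ are at most $2-2\re\omega(X)$. Standard facts on von Neumann algebras can be found in \cite{tak}.

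\begin{definition}[\cite{fm}]
A map $\varphi\in S_{\cH}(\cA)$ is $C^*$-extreme if, whenever $\varphi=\sum_{i=1}^nT_i^*\varphi_iT_i$ with $\varphi_i\in S_{\cH}(\cA)$, $T_i$ invertible and $\sum_iT_i^*T_i=I$, every $\varphi_i$ is unitarily equivalent to $\varphi$.
\end{definition}

We use two known results.
\begin{enumerate}
\item[(RN)] \cite[Theorem 1.4.2]{arv}. If $\varphi=V^*\pi V$ is a minimal Stinespring dilation, then $Y\mapsto\varphi_Y=V^*Y\pi(\cdot)V$ is an affine order isomorphism from $\{Y\in\pi(\cA)':0\le Y\le I\}$ onto the set of CP maps $\psi\le\varphi$.
\item[(F)] \cite{fz}; see \cite[Corollary 2.5]{bk}. A UCP map $\varphi$ is $C^*$-extreme if and only if every CP map $\psi$ such that $\psi\le C\varphi$ for some $C>0$ and $\psi(1)$ is invertible has the form $\psi=S^*\varphi S$ with $S$ invertible.
\end{enumerate}
The proof of (F) is immediate from the definition and is valid on any Hilbert space. The factor $S$ is unique up to left multiplication by a unitary in $\varphi(\cA)'$.

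\section{Continuity of the factorization}

In Sections 2--4, $\cH$ is separable and $\varphi\in S_{\cH}(\cA)$ is a fixed $C^*$-extreme map. Put $\fD=\varphi(\cA)'$. We first show that the factors in (F) depend continuously on the map, in a weak sense.

\begin{lemma}\label{baire}
Let $T$ be a nonempty complete metric space and $C>0$. Let $\chi_x$, $x\in T$, be CP maps with $\chi_x\le C\varphi$ and $\chi_x(1)\ge C^{-1}I$, such that $x\mapsto\chi_x(a)$ is strongly continuous for each $a$. Write $\chi_x=S_x^*\varphi S_x$ with $S_x$ invertible. For every normal state $\omega$ and $\eps>0$, there are a nonempty open set $O\subseteq T$ and contractions $d_x\in\fD$, $x\in O$, with $d_x=I$ on a dense subset of $O$, such that
\[
|\omega(d_x^*S_xS_y^{-1}d_y)-1|<\eps,\qquad x,y\in O.
\]
\end{lemma}

\begin{proof}
Both $S_x$ and $S_x^{-1}$ have norm at most $\sqrt C$. The pairs $(S_x^*\rho^{1/2},S_x^{-1}\rho^{1/2})$ lie in the direct sum of two copies of the Hilbert--Schmidt class, which is separable. Cover this space by countably many closed balls of radius $r=\eps/(5\sqrt C)$. By Baire's theorem, for one of these balls $\Delta$, the set $T_0$ of points whose pair lies in $\Delta$ is dense in a nonempty open set $O$. Put $d_x=I$ for $x\in T_0\cap O$.

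For any other $x\in O$, choose $x_j\in T_0$ with $x_j\to x$ such that $S_{x_j}\to B$ and $S_{x_j}^{-1}\to G$ weakly. From $\chi_{x_j}(a)S_{x_j}^{-1}=S_{x_j}^*\varphi(a)$ we get
\[
S_x^*\varphi(a)S_xG=B^*\varphi(a),\qquad a\in\cA.
\]
Put $d_x=S_xG$. Taking $a=1$ gives $B^*=S_x^*d_x$, and then $d_x\in\fD$. The unitaries $\chi_{x_j}(1)^{1/2}S_{x_j}^{-1}$ converge weakly to $\chi_x(1)^{1/2}G$, so $\|d_x\|\le1$. Since $\Delta$ is weakly closed,
\[
(S_x^*d_x\rho^{1/2},\,S_x^{-1}d_x\rho^{1/2})\in\Delta,\qquad x\in O.
\]
Finally, $\omega(d_x^*S_xS_y^{-1}d_y)=\langle S_y^{-1}d_y\rho^{1/2},S_x^*d_x\rho^{1/2}\rangle$. This equals $1$ when $x=y\in T_0$, and therefore differs from $1$ by at most $4r\sqrt C$ in general.
\end{proof}

\begin{lemma}\label{modulus}
For every normal state $\omega$ and $\eps>0$, there is $\delta\in(0,1)$ with the following property. If $R$ is invertible, $R^*\varphi R\le\varphi$ and $R^*R\ge(1-\delta)I$, then for every contraction $d\in\fD$ there is a contraction $d'\in\fD$ with
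\[
\|R^*d'-d\|_\omega\le\eps.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of CP maps $x\le\varphi$ with $x(1)\ge\frac12I$, with the norm metric. Apply Lemma \ref{baire} with $\chi_x=x$ and with $\eps^2/2$ in place of $\eps$. The maps for which $x(1)-\frac12I$ is invertible form a dense open subset of $T$. Fix such a map $y\in O$ with $d_y=I$.

If $R$ is as in the statement, then $x=S_y^*R^*\varphi RS_y\le y$ and $\|x-y\|\le\delta$. Thus $x\in O$ if $\delta$ is small enough, independently of $R$. We have $S_x=vRS_y$ for a unitary $v\in\fD$, so
\[
|\omega(d_x^*vR)-1|<\eps^2/2.
\]
Since $R$ is a contraction, $\|R^*v^*d_x-I\|_\omega\le\eps$. This proves the assertion for $d=I$. If $d$ is unitary, apply this case to $Rd$ and multiply on the left by $d$. For fixed $R$, the set of $d$ for which $d'$ exists is convex and norm closed. It therefore contains the unit ball of $\fD$ by the Russo--Dye theorem.
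\end{proof}

We next introduce the von Neumann algebra which divides the proof into two cases. Put
\[
\fA=\{Z\in\cB(\cH):Z^*\varphi Z\le c^2\varphi\text{ for some }c\ge0\}.
\]
The least such $c$ is the norm of the operator
\[
\sum_i\pi(a_i)V\xi_i\longmapsto\sum_i\pi(a_i)VZ\xi_i
\]
on the Stinespring space. Hence $\fA$ is a unital algebra, and $e^Z\in\fA$ for $Z\in\fA$. Put
\[
\fC=\fA\cap\fA^*,\qquad \cM=\fC''.
\]
Then $\fD\subseteq\fC$. Let $z$ be the central projection of $\cM$ such that $\cM z$ is finite and $\cM z^\perp$ is properly infinite. Either summand may be zero.

Let $\Omega$ be the convex set of UCP maps dominated by some multiple of $\varphi$, and let $\overline\Omega$ be its closure for pointwise strong convergence. By (F),
\begin{equation}\label{orbit}
\psi\in\Omega,\ \psi\ge c\varphi,\ c>0\quad\Longrightarrow\quad
\psi=u^*\varphi u\text{ for a unitary }u\in\fC.
\end{equation}
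Here $u^*\in\fA$ because $c\,u\varphi u^*\le\varphi$. By Kaplansky's density theorem, every unitary $v\in\cM$ is a strong limit of unitaries $e^{ih}$ with $h=h^*\in\fC$. Thus $v^*\varphi v\in\overline\Omega$.

\section{The finite part}

In this section we assume that $z\ne0$, and we show that $\varphi$ cannot be perturbed on $z\cH$. Fix a normal tracial state $\tau$ on $\cM$ with support $z$.

\begin{lemma}\label{up}
For every $\eps\in(0,1)$ there is $t\in(0,1)$ such that, for every $\psi\in\overline\Omega$, there is a contraction $W\in\cM$ with
\[
W\in\Hom(\varphi,(1-t)\varphi+t\psi),\qquad\re\tau(W)\ge1-\eps.
\]
\end{lemma}

\begin{proof}
Extend $\tau$ to a normal state $\omega$ on $\cB(\cH)$, and let $t$ be the number $\delta$ of Lemma \ref{modulus}. Suppose first that $\psi\in\Omega$. By \eqref{orbit}, $(1-t)\varphi+t\psi=u^*\varphi u$ for a unitary $u\in\fC$. The operator $R=(1-t)^{1/2}u^*$ satisfies the hypotheses of Lemma \ref{modulus}. So there is a contraction $d\in\fD$ with $\re\tau(ud)\ge1-\eps$. Then $W=u^*d^*$ is an intertwiner, and $\tau(W)=\overline{\tau(ud)}$ because $\tau$ is a trace.

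For $\psi\in\overline\Omega$, take a net in $\Omega$ converging to $\psi$ and a weak cluster point of the corresponding operators $W$.
\end{proof}

The next proof follows the point spectrum argument of \cite[Lemmas 2.3--2.5]{jj}, with a central majorant in place of their positive operator.

\begin{lemma}\label{center}
The projection $z$ belongs to $\fD$.
\end{lemma}

\begin{proof}
Since $\fD\subseteq\cM$, we have $z\in\fD'=\varphi(\cA)''$. Put
\[
\varphi_o=z\varphi z^\perp+z^\perp\varphi z,\qquad\varphi_d=\varphi-\varphi_o.
\]
Fix $a\in\cA$ and let $X=|z\varphi(a)z^\perp|\in\fD'$. Let $\nu$ be the least element of the center $\fD\cap\fD'$ which majorizes $X$. For $r\ge0$, the projection $1_{(r,\infty)}(\nu)$ is the central support in $\fD'$ of $q_r=1_{(r,\infty)}(X)$.

Let $\eps$ and $t$ be as in Lemma \ref{up}. The point spectrum of $\nu$ is countable. So we may partition $(0,\infty)$ into intervals $[r_k,r_{k+1})$, $k\in\mathbb Z$, such that $r_k/r_{k+1}\ge1-t$ and no $r_k$ is an eigenvalue of $\nu$. Put $f_k=1_{[r_k,r_{k+1})}(\nu)$. Define $h\in\fD\cap\fD'$ to be $r_k\nu^{-1}$ on $f_k\cH$ and $I$ on $\ker\nu$. Then
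\[
(1-t)I\le h\le I,\qquad h\nu=\sum_kr_kf_k.
\]
Choose a selfadjoint $\theta\in\fD\cap\fD'$ with $h=1-t+t\cos\theta$, and put $v=z+z^\perp e^{i\theta}\in\cM$. Then $\psi=\frac12(v^*\varphi v+v\varphi v^*)\in\overline\Omega$ and
\[
(1-t)\varphi+t\psi=\varphi_d+h\varphi_o.
\]
Let $W\in\cM$ be given by Lemma \ref{up}. It commutes with $z$, so
\[
\varphi_dW=W\varphi_d,\qquad h\varphi_oW=W\varphi_o,\qquad hXW=WX.
\]
In particular $q_r'W=Wq_r$, where $q_r'=1_{(r,\infty)}(hX)$.

Let $w$ be a product of values of $\varphi_d$ and $\varphi_o$, with $n$ factors of the second kind. Then $Ww=h^nwW$ and $W^*h^nw=wW^*$. Consequently
\[
Wwq_r=h^nwq_r'W,\qquad W^*wq_r'=wq_rW^*h^{-n}.
\]
These products $w$ span a weakly dense subalgebra of $\fD'$. Hence $W$ maps the range of the central support of $q_r$ into that of $q_r'$, and $W^*$ maps the latter into the former. The least central majorant of $hX$ is $h\nu$. It follows that $1_{(r,\infty)}(h\nu)W=W1_{(r,\infty)}(\nu)$ for all $r\ge0$, that is, $h\nu W=W\nu$.

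Thus $\nu W^*f_k=r_kW^*f_k$, and so $f_kW=0$ for all $k$. Let $f=\sum_kf_k$ be the support of $\nu$. Then
\[
1-\eps\le|\tau(f^\perp W)|\le\tau(f^\perp)^{1/2}.
\]
As $f$ does not depend on $\eps$, we get $zf=0$. Hence $z\varphi(a)z^\perp=zf\varphi(a)z^\perp=0$. Since $a$ is arbitrary, $z\in\fD$.
\end{proof}

\begin{lemma}\label{finite}
For every $\varphi'\in\Omega$, we have $z\varphi'z=z\varphi z$.
\end{lemma}

\begin{proof}
Fix $a=a^*\in\cA$ and $\xi\in z\cH$, and put $\ell(\psi)=\langle\psi(a)\xi,\xi\rangle$. Let $\eps$ and $t$ be as in Lemma \ref{up}. Choose $\psi\in\Omega$ with $\ell(\psi)>\sup_\Omega\ell-t\eps$. After mixing in a small multiple of $\varphi$, we may assume by \eqref{orbit} that $\psi=u^*\varphi u$ with $u\in\fC$ unitary.

Apply Lemma \ref{up} to $u\varphi u^*\in\Omega$. The resulting contraction $W$ satisfies $tW^*u\varphi u^*W\le\varphi$. Put $B=u^*Wu$. Then
\[
tB^*\varphi B\le\psi,\qquad\re\tau(B)\ge1-\eps.
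\]
It follows that $\psi+tB^*(\varphi'-\varphi)B\in\Omega$. By the choice of $\psi$,
\[
\langle(\varphi'(a)-\varphi(a))B\xi,B\xi\rangle\le\eps.
\]
As $\eps\to0$, we have $B\xi\to\xi$, because $\|B\|\le1$ and $\tau$ is faithful on $\cM z$. Hence $\ell(\varphi')\le\ell(\varphi)$. Replacing $a$ by $-a$ gives equality.
\end{proof}

\section{$C^*$-extreme maps on separable Hilbert spaces}

We turn to the properly infinite part, and assume in the next five lemmas that $z\ne I$. By Lemma \ref{center}, $\cH_0=z^\perp\cH$ reduces $\varphi$. Let $\varphi_0$ be the restriction of $\varphi$ to $\cH_0$. Let $\cE$ be the class of UCP maps which act on a finite or countable direct sum of copies of $\cH_0$ and have all diagonal blocks equal to $\varphi_0$. This class is closed under countable direct sums. Fix a faithful normal state $\omega$ on $\cB(\cH)$.

The first two lemmas place approximate copies of members of $\cE$ under $\varphi$.

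\begin{lemma}\label{copies}
Let $\chi$, acting on $\cK$, be a direct summand of a member of $\cE$. There are operators $U_n:\cH\to\cK$ such that $U_n^*\chi U_n\le\varphi$, $U_nU_n^*\to I$ strongly and $U_n\to0$ strongly.
\end{lemma}

\begin{proof}
The conclusion passes to direct summands, so assume that $\chi\in\cE$. Let $p$ be the projection onto the first $k$ blocks. Averaging over diagonal unitaries shows that $p\chi p\le k\varphi_0^{(k)}$. Since $\cM z^\perp$ is properly infinite, there is a co-isometry from $\cH$ onto $p\cK$ whose entries belong to $\cM z^\perp$. By Kaplansky's theorem, there is a contraction $Z:\cH\to p\cK$ with entries in $z^\perp\fC$ such that $ZZ^*$ lies in any given weak neighborhood of $p$.

The map $Z^*\chi Z$ is dominated by a multiple of $\varphi$. By (F), for $\eps>0$ we can write
\[
Z^*\chi Z+\eps\varphi=S^*\varphi S
\]
with $S$ invertible. Put $U=ZS^{-1}$. Then $U^*\chi U\le\varphi$. Since $S^*S\le(1+\eps)I$, we have $(1+\eps)^{-1}ZZ^*\le UU^*\le I$. Letting $k$ increase and $\eps$ decrease gives a sequence with the first two properties.

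Now apply this to $\chi^{(m)}$. Each of the $m$ components of the resulting sequence has the first two properties for $\chi$. At every index, one of the components has $\|\cdot\|_\omega^2\le1/m$. A diagonal choice gives all three properties.
\end{proof}

\begin{lemma}\label{room}
Let $\chi$ be as in Lemma \ref{copies}, and let $J:\cH\to\cH\oplus\cK$ be the inclusion. There are operators $V_n:\cH\to\cH\oplus\cK$ and contractions $d_n\in\fD$ such that
\[
V_n^*(\varphi\oplus\chi)V_n\le\varphi,\qquad V_nV_n^*\to I,\qquad V_nd_n\to J,
\]
where both limits are strong.
\end{lemma}

\begin{proof}
Take $U_n$ from Lemma \ref{copies}, passing to a subsequence so that $\sum_n\|U_n\|_\omega^2<\infty$. By (RN), $U_n^*\chi U_n=\varphi_{Y_n}$ with $0\le Y_n\le I$. Fix $\eps\in(0,1)$. The function $g(s)=s/(\eps+s)$ is operator monotone, so we may define
\[
X_m=\sup_{k\ge m}g(Y_m+\dots+Y_k),\qquad\psi_m=\varphi_{X_m}.
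\]
Then $\varphi\ge\psi_1\ge\psi_2\ge\cdots$, and
\begin{equation}\label{major}
U_n^*\chi U_n\le(1+\eps)\psi_m,\qquad n\ge m.
\end{equation}
Moreover, $\omega(\psi_m(1))\le\eps^{-1}\sum_{n\ge m}\|U_n\|_\omega^2$. Hence $\psi_m(1)\to0$ strongly.

For $E\subseteq\mathbb N$ put
\[
\chi_E=\eps\varphi+\sum_{m\in E}(\psi_m-\psi_{m+1}).
\]
We have $\eps\varphi\le\chi_E\le(1+\eps)\varphi$. By \eqref{cs}, $E\mapsto\chi_E(a)$ is strongly continuous on the Cantor space of subsets of $\mathbb N$. Apply Lemma \ref{baire}. The open set $O$ contains two sets $E\subseteq\{1,\dots,m-1\}$ and $F=E\cup\{m,m+1,\dots\}$ for some $m$, and $\chi_F=\chi_E+\psi_m$. For $n\ge m$ define
\[
V=\begin{pmatrix}d_E^*S_E\\(1+\eps)^{-1/2}U_n\end{pmatrix}S_F^{-1}.
\]
By \eqref{major},
\[
V^*(\varphi\oplus\chi)V\le(S_F^{-1})^*(\chi_E+\psi_m)S_F^{-1}=\varphi.
\]
In particular $V$ is a contraction. The first component $c$ of $Vd_F$ satisfies $|\omega(c)-1|<\eps$. The first diagonal block of $VV^*$ is at least $cc^*$, and the second is at least $(1+\eps)^{-2}U_nU_n^*$.

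Let $\eps\to0$, choosing $n$ large for each $\eps$. Then $c\to I$ and $c^*\to I$ strongly, so the contractions $Vd_F$ tend strongly to $J$. Both diagonal blocks of the positive contraction $I-VV^*$ tend weakly to zero. Hence $VV^*\to I$ strongly.
\end{proof}

We can now transfer Lemma \ref{modulus} from $\varphi$ to larger maps, with the same constants.

\begin{lemma}\label{transport}
Let $\eps>0$, and let $\delta$ be given by Lemma \ref{modulus}. Let $\chi$ and $\chi'$ be UCP maps with $(1-\delta)\chi'\le\chi$. Suppose that $W\in\Hom(\varphi,\chi)$ is an isometry, and that the restriction of $\chi$ to $(W\cH)^\perp$ is a direct summand of a member of $\cE$. Then there is a contraction $W'\in\Hom(\varphi,\chi')$ with $\|W'-W\|_\omega\le\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{room}, there are contractions $V_n$ and $d_n\in\fD$ such that $\theta_n=\varphi-V_n^*\chi V_n$ is CP, $V_nV_n^*\to I$ and $V_nd_n\to W$ strongly. The CP map $\theta_n+(1-\delta)V_n^*\chi'V_n$ is dominated by $\varphi$, and its value at $1$ is $I-\delta V_n^*V_n$. By (F), there are invertible $R_n$ with
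\begin{equation}\label{Rn}
R_n^*\varphi R_n=\theta_n+(1-\delta)V_n^*\chi'V_n,
\end{equation}
and $(1-\delta)I\le R_n^*R_n\le I$. Lemma \ref{modulus} gives contractions $d_n'\in\fD$ with $\|R_n^*d_n'-d_n\|_\omega\le\eps$.

We have $V_n\theta_n(1)V_n^*=V_nV_n^*(I-V_nV_n^*)\to0$ strongly. So $\theta_n(a)V_n^*\to0$ strongly by \eqref{cs}. Multiply \eqref{Rn} by $(R_n^*)^{-1}$ on the left and by $V_n^*$ on the right. This gives
\[
\varphi(a)R_nV_n^*-(1-\delta)(R_n^*)^{-1}V_n^*\chi'(a)\longrightarrow0
\]
strongly for every $a$. Comparing with the case $a=1$, we obtain
\[
\varphi(a)R_nV_n^*-R_nV_n^*\chi'(a)\longrightarrow0
\]
strongly. Since $d_n'$ commutes with $\varphi$, any weak cluster point $W'$ of the contractions $V_nR_n^*d_n'$ belongs to $\Hom(\varphi,\chi')$. Finally, $\|V_nR_n^*d_n'-V_nd_n\|_\omega\le\eps$ implies $\|W'-W\|_\omega\le\eps$.
\end{proof}

For a UCP map $\chi$, let $s(\chi)$ be the projection onto the closed span of the ranges of all $W^*$ with $W\in\Hom(\varphi,\chi)$. It is central in $\fD$, and $s(\chi^{(\infty)})=s(\chi)$. If $e\le s(\chi)$ is a central projection of $\fD$, then $e=W^*W$ for some $W\in\Hom(\varphi,\chi^{(\infty)})$. Indeed, take a maximal family of nonzero partial isometries in $\Hom(\varphi,\chi)$ whose initial projections are orthogonal and lie under $e$. This family is countable, and its initial projections add up to $e$.

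\begin{lemma}\label{content}
For every $\chi\in\cE$, we have $s(\chi)\ge z^\perp$.
\end{lemma}

\begin{proof}
For $-1\le r\le1$, let $\chi_r$ be obtained from $\chi$ by multiplying by $r$ the off-diagonal blocks in the first row and the first column. The maps $\chi_1=\chi$ and $\chi_{-1}$ are unitarily equivalent, so every $\chi_r$ belongs to $\cE$. Since $\varphi_0$ is a direct summand of $\chi_0$, we have $s(\chi_0)\ge z^\perp$.

Let $\eps$ and $\delta$ be as in Lemma \ref{transport}. If $0\le r\le r'\le1$ and $r'-r\le\delta$, then
\[
\chi_r-(1-\delta)\chi_{r'}=\delta\chi_{r''},\qquad r''=r'-(r'-r)/\delta\in[-1,1].
\]
Choose an integer $N\ge1/\delta$, and put $\sigma_j=\chi_{j/N}^{(\infty)}$ and $s_j=s(\sigma_j)$. Then $(1-\delta)\sigma_{j+1}\le\sigma_j$. The central projections
\[
e_j=z^\perp s_0s_1\cdots s_j(I-s_{j+1}),\qquad 0\le j<N,
\]
of $\fD$ are mutually orthogonal, and $z^\perp(I-s(\chi))\le\sum_je_j$. Choose $W_j\in\Hom(\varphi,\sigma_j)$ with $W_j^*W_j=e_j$.

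For a central projection $e$ of $\fD$, let $Q_j(e)$ be the projection onto the closed span of the ranges of all $Ye$ with $Y\in\Hom(\varphi,\sigma_{j+1})$. Since $Y_1^*Y_2\in\fD$ for any two such operators, $Q_j$ is additive on orthogonal central projections. Also $Q_j(e_j)=0$, because $e_js_{j+1}=0$.

Let $F\subseteq\{0,\dots,N-1\}$ and $e_F=\sum_{j\in F}e_j$. Apply Lemma \ref{transport} to the two maps
\[
\varphi|_{e_F^\perp\cH}\oplus\bigoplus_{j\in F}\sigma_j,\qquad
\varphi|_{e_F^\perp\cH}\oplus\bigoplus_{j\in F}\sigma_{j+1},
\]
and to the isometry with components $e_F^\perp$ and $W_j$, $j\in F$. We obtain a contraction with components $X\in\fD e_F^\perp$ and $W_j'\in\Hom(\varphi,\sigma_{j+1})$ such that
\[
\|X-e_F^\perp\|_\omega^2+\sum_{j\in F}\|W_j'-W_j\|_\omega^2\le\eps^2.
\]
Since $X^*X+\sum_{j\in F}W_j'^*W_j'\le I$,
\[
\sum_{j\in F}\|W_j'e_F^\perp\|_\omega^2\le\|e_F^\perp\|_\omega^2-\|X\|_\omega^2\le2\eps.
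\]
The range of $W_j'e_F$ lies in that of $Q_j(e_F)$. Hence
\begin{equation}\label{cut}
\sum_{j\in F}\omega\bigl(W_j^*(I-Q_j(e_F))W_j\bigr)
\le\sum_{j\in F}\|W_j-W_j'e_F\|_\omega^2\le(\eps+\sqrt{2\eps})^2.
\end{equation}

Now average over all subsets $F$. Half of them contain a given $j$. Over these, the mean of $Q_j(e_F)$ is $\frac12\sum_{i\ne j}Q_j(e_i)\le\frac12I$. So \eqref{cut} gives
\[
\omega\bigl(z^\perp(I-s(\chi))\bigr)\le\sum_j\omega(e_j)\le4(\eps+\sqrt{2\eps})^2.
\]
Since $\eps$ is arbitrary and $\omega$ is faithful, the lemma follows.
\end{proof}

It remains to find a member of $\cE$ which cannot be dilated any further. Let $\chi\in\cE$ act on $\cK$. Call a linear map $\kappa:\cA\to\cB(\cK,\cH_0)$ a \emph{border} of $\chi$ if
\[
b\longmapsto\begin{pmatrix}\chi(b)&\kappa(b^*)^*\\\kappa(b)&\varphi_0(b)\end{pmatrix}
\]
is UCP. The zero map is always a border, and every border is contractive.

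\begin{lemma}\label{maximal}
For every $a\in\cA$, there is $\chi\in\cE$ such that $\kappa(a)=0$ for all borders $\kappa$ of $\chi$.
\end{lemma}

\begin{proof}
Regard $\cH_0^{m}$ as the sum of the first $m$ blocks of $\cK=\cH_0\oplus\cH_0\oplus\cdots$. Choose vectors $\eta_m\in\cH_0^m$ which form a dense subset of $\cK$, each repeated infinitely often. Put $\chi_1=\varphi_0$. Given $\chi_m\in\cE$ on $\cH_0^m$, choose a border $\kappa_m$ for which $\|\kappa_m(a)\eta_m\|$ is at least half of its supremum over all borders. Let $\chi_{m+1}$ be the corresponding bordered map. The maps $\chi_m$ are the finite sections of a map $\chi\in\cE$ on $\cK$.

Let $\kappa$ be a border of $\chi$, and let $\eta$ be one of the chosen vectors. The restriction of $\kappa$ to $\cH_0^m$ is a border of $\chi_m$. So $\|\kappa(a)\eta\|\le2\|\kappa_m(a)\eta\|$ for the infinitely many $m$ with $\eta_m=\eta$. But $\kappa_m(a)\eta$ is the $(m+1)$st component of $\chi(a)\eta$, which tends to zero. Thus $\kappa(a)=0$.
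\end{proof}

We now answer Question \ref{q} for separable spaces.

\begin{theorem}\label{main}
Let $\cA$ be a unital $C^*$-algebra and $\cH$ a separable Hilbert space. Then every $C^*$-extreme point of $S_{\cH}(\cA)$ is an extreme point of $S_{\cH}(\cA)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be $C^*$-extreme, and suppose that $\varphi+\lambda$ and $\varphi-\lambda$ are UCP. Then $\lambda(1)=0$. By \eqref{orbit}, $\varphi+\lambda/2=u^*\varphi u$ with $u\in\cM$. Hence $\lambda$ commutes with $z$ by Lemma \ref{center}, and $\lambda=z^\perp\lambda z^\perp$ by Lemma \ref{finite}. If $z=I$, we are done.

Otherwise, fix $a\in\cA$ and take $\chi$ from Lemma \ref{maximal}. Let $W\in\Hom(\varphi,\chi)$ be a contraction. Then
\[
\begin{pmatrix}\chi&W\lambda\\\lambda W^*&\varphi_0\end{pmatrix}
\ge
\begin{pmatrix}W&0\\0&z^\perp\end{pmatrix}
\begin{pmatrix}\varphi&\lambda\\\lambda&\varphi\end{pmatrix}
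\begin{pmatrix}W^*&0\\0&z^\perp\end{pmatrix}.
\]
The middle factor on the right is unitarily equivalent to $(\varphi+\lambda)\oplus(\varphi-\lambda)$, so it is CP. Thus $\lambda W^*$ is a border of $\chi$, and $\lambda(a)W^*=0$. It follows that $\lambda(a)s(\chi)=0$. By Lemma \ref{content}, $\lambda(a)=\lambda(a)z^\perp=0$. Since $a$ is arbitrary, $\lambda=0$.
\end{proof}

\begin{corollary}
Let $\cH$ be separable and let $\varphi\in S_{\cH}(\cA)$ be $C^*$-extreme. Then a CP map $\psi\le\varphi$ is determined by the operator $\psi(1)$.
\end{corollary}

\begin{proof}
If $\psi_1$ and $\psi_2$ are two such maps with the same value at $1$, then $\varphi\pm(\psi_1-\psi_2)$ are UCP.
\end{proof}

\section{A counterexample on a nonseparable Hilbert space}

We show that separability cannot be omitted. The idea is to adjoin the required factors one at a time. Each step is an operator version of a Bernoulli shift with nonidentical factor measures (cf.\ \cite{ham}).

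A \emph{system} is a quadruple $(\cN,\cK,\cH,\xi)$, where $\cN$ is a von Neumann algebra on $\cK$, $\cH\subseteq\cK$ is a closed subspace, and $\xi\in\cH$ is a unit vector which is separating for $\cN$. An \emph{extension} of it is a system
\[
(\cN_1,\ \cK\otimes L,\ \cH\otimes F,\ \xi\otimes\eta),\qquad\eta\in F\subseteq L,
\]
such that $\cN\otimes I\subseteq\cN_1$ and the compression of $\cN_1$ to $\cK\otimes\eta\cong\cK$ is contained in $\cN$. Call $P\in\cN$ \emph{admissible} if $P\ge0$ and its compression to $\cH$ is invertible. Call $S\in\cN$ a \emph{factor} of $P$ if $S^*S=P$ and $S\cH=\cH$. Both properties are preserved in extensions.

\begin{lemma}\label{shift}
For every system and every admissible $P$, there is an extension in which $P\otimes I$ has a factor.
\end{lemma}

\begin{proof}
Let $e$ be the support of $P$ and $\xi'=P^{1/2}\xi/\|P^{1/2}\xi\|$. The subspace $P^{1/2}\cH$ is closed, and $\xi'$ is separating for $e\cN e$. Form the tensor product $(\cN_\infty,\cK_\infty,\cH_\infty,\xi_\infty)$ over $n\in\mathbb Z$ of the systems
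\[
(\cN,\cK,\cH,\xi)\quad(n\le0),\qquad(e\cN e,e\cK,P^{1/2}\cH,\xi')\quad(n>0),
\]
with respect to the indicated unit vectors. The product vector is cyclic for the algebra generated by the commutants, so it is separating for $\cN_\infty$.

Write $e_0$ and $P_0$ for $e$ and $P$ acting in position $0$. The shift $n\mapsto n+1$ maps $e_0\cK_\infty$ isometrically onto $\cK_\infty$. It defines a co-isometry $u$ with $u^*u=e_0$ and
\[
u\cN_\infty u^*=\cN_\infty,\qquad u^*\cN_\infty u\subseteq\cN_\infty,\qquad uP_0^{1/2}\cH_\infty=\cH_\infty.
\]
Let $w$ be the bilateral shift on $\ell^2(\mathbb Z)$, and put
\[
\cK_1=\cK_\infty\otimes\ell^2(\mathbb Z),\qquad
\cH_1=\cH_\infty\otimes\ell^2(\mathbb Z),\qquad
\xi_1=\xi_\infty\otimes\delta_0.
\]
Let $\cN_1$ be generated by $\cN_\infty\otimes I$ and $u\otimes w$.

A word in $u$, $u^*$ and elements of $\cN_\infty$ which contains $u$ and $u^*$ equally often belongs to $\cN_\infty$. Therefore compression to $\cK_\infty\otimes\delta_0$ maps $\cN_1$ into $\cN_\infty$. If $x\in\cN_1$ and $x\xi_1=0$, then the compression of $x^*x$ is zero. So $x$ vanishes on $\cK_\infty\otimes\delta_0$, and $x=0$ because $x$ commutes with $I\otimes w$. Identifying $\cK$ with position $0$, we have obtained an extension. The operator $uP_0^{1/2}\otimes w$ is the required factor.
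\end{proof}

\begin{theorem}\label{counter}
There are a unital $C^*$-algebra $\cA$, a nonseparable Hilbert space $\cH$ and a $C^*$-extreme point of $S_{\cH}(\cA)$ which is not an extreme point.
\end{theorem}

\begin{proof}
Start with the diagonal algebra $\cN_0$ on $\cK_0=\mathbb C^2$, the vector $\xi_0=(1,1)/\sqrt2$ and the subspace $\mathbb C\xi_0$. The operator $D=\operatorname{diag}(1,-1)$ has zero compression to this subspace, and the same remains true in every extension.

We construct a transfinite chain of extensions, using Lemma \ref{shift} at successor stages. At a limit ordinal $\beta$, form the infinite tensor products of the spaces $L$ and $F$ already adjoined, with respect to the vectors $\eta$. Let $\cN_\beta$ be generated by the algebras $\cN_\alpha\otimes I$, $\alpha<\beta$. Regard $\cK_\alpha$ as a subspace of $\cK_\beta$. By weak continuity, the compression $E_\alpha(x)$ of $x\in\cN_\beta$ to $\cK_\alpha$ belongs to $\cN_\alpha$. If $x\xi_\beta=0$, then $E_\alpha(x^*x)=0$ for all $\alpha<\beta$. Hence $x=0$, since $\bigcup_{\alpha<\beta}\cK_\alpha$ is dense. Thus the limit is a system extending all the earlier ones.

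Arrange the construction in $\aleph_1$ successive rounds. In each round, well order the admissible operators present at its beginning and adjoin a factor for each. Let $(\cN,\cK,\cH,\xi)$ be the final limit. The union of the earlier spaces $\cK_\alpha$ is closed, because the length of the chain has uncountable cofinality. So for $x\in\cN$, we have $x\xi\in\cK_\alpha$ for some $\alpha$. Then $x\xi=E_\alpha(x)\xi$, and therefore $x=E_\alpha(x)\otimes I$. It follows that every admissible element of $\cN$ has a factor in $\cN$.

Put $\cA=\cN'$, and let $\varphi(a)$ be the compression of $a\in\cA$ to $\cH$. Since $\xi$ is cyclic for $\cA$, this is a minimal Stinespring dilation, with commutant $\cN$. Let $\psi\le\varphi$ be CP with $\psi(1)$ invertible. By (RN), $\psi=\varphi_P$ for an admissible $P\in\cN$. If $S$ is a factor of $P$, then $Z=S|_{\cH}$ is invertible, and
\[
\langle\psi(a)\zeta,\zeta'\rangle=\langle aS\zeta,S\zeta'\rangle=\langle\varphi(a)Z\zeta,Z\zeta'\rangle,\qquad\zeta,\zeta'\in\cH.
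\]
By (F), $\varphi$ is $C^*$-extreme. On the other hand, $\varphi_{I+D}$ and $\varphi_{I-D}$ are distinct UCP maps whose average is $\varphi$. So $\varphi$ is not extreme, and $\cH$ is nonseparable by Theorem \ref{main}.
\end{proof}

\end{document}
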